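# A short proof of the right-convergence theorem for probability graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zucal proved that, for probability graphons on a Polish space, convergence in cut distance is equivalent to convergence of overlay functionals and to convergence of quotient sets. We give a short proof of the full theorem, covering all eight conditions, with and without a prescribed limit. The proof is one cycle of implications and quotes no result from graph limit theory. Its main step is the expansion of one square in a Hilbert space. It also removes a tightness hypothesis and gives an explicit bound on the cut distance in terms of finitely many overlay values.

## 1. The theorem

### Definitions

Let $Z$ be a Polish metric space, let $C_b=C_b(Z)$, and let $\lambda$ be Lebesgue measure. All sets are Borel. Integrals without a domain are over $[0,1]^2$.

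Fix a *convergence determining sequence* $\mathcal F=(f_k)_{k\ge0}$. This means that each $f_k:Z\to[0,1]$ is continuous, that $f_0=1$, and that finite measures $\mu_n$ converge weakly to $\mu$ whenever $\mu_n(f_k)\to\mu(f_k)$ for all $k$. Every Polish space has such a sequence. Weak convergence of finite measures is metrized both by the Lévy–Prokhorov metric $d_{LP}$ and by
$$d_{\mathcal F}(\mu,\nu)=\sum_{k\ge0}2^{-k}|\mu(f_k)-\nu(f_k)|.$$

A *probability graphon* is a probability kernel $W(x,y;dz)$ from $[0,1]^2$ to $Z$, not necessarily symmetric. Write
$$W[f](x,y)=\int_Z f(z)\,W(x,y;dz),\qquad W(A)=\int_A W(x,y;\cdot)\,dx\,dy,\qquad M_W=W([0,1]^2).$$
A family of probability graphons is *tight* if the measures $M_W$ form a tight family.

A *relabeling* is a measure-preserving Borel bijection $\varphi$ of $[0,1]$. It acts on kernels by $W^\varphi(x,y)=W(\varphi x,\varphi y)$. For $*\in\{LP,\mathcal F\}$, the *cut distance* is
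$$\delta_*(V,W)=\inf_\varphi\sup_{S,T\subset[0,1]}d_*\big(V(S\times T),W^\varphi(S\times T)\big).$$

A *$C_b$-kernel* is a bounded, strongly measurable map $U:[0,1]^2\to C_b$. For such a $U$, and for a probability graphon $Q$, the *overlay functionals* are
$$\mathcal C(W,U)=\sup_\varphi\int\!\!\int_Z U^\varphi(x,y)(z)\,W(x,y;dz)\,dx\,dy,$$
$$\mathcal C_{\mathcal F}(W,Q)=\sup_\varphi\sum_{k\ge0}2^{-k}\int W[f_k]\,Q^\varphi[f_k].$$
Clearly
$$|\mathcal C(W,U)-\mathcal C(W,U')|\le\int\|U-U'\|_\infty.\tag{1.1}$$

A *$C_b$-graph* $G$ on $[m]$ is an array $(\beta_{ij})$ in $C_b$ such that $\beta_{ii}=0$, and $\beta_{ij}=0$ if and only if $\beta_{ji}=0$. It is an *$\mathcal F$-graph* if its nonzero entries belong to $\mathcal F$. We identify $m\times m$ arrays with kernels that are constant on the cells $I_i\times I_j$ of the *$m$-grid*, where $I_1,\dots,I_m$ are the consecutive intervals of length $1/m$. Thus
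$$\mathcal C(W,G)=\sup\sum_{i,j}W(S_i\times S_j)(\beta_{ij}),\tag{1.2}$$
where the supremum is over partitions of $[0,1]$ into $m$ sets of equal measure.

For any partition $P=(S_1,\dots,S_m)$, the *quotient* $W/P$ records the numbers $\lambda(S_i)$ and the measures $W(S_i\times S_j)$. Put $S_A=\bigcup_{i\in A}S_i$ and
$$d_\square(V/P,W/P')=\sum_i|\lambda(S_i)-\lambda(S_i')|+\max_{A,B\subset[m]}d_{LP}\big(V(S_A\times S_B),W(S'_A\times S'_B)\big).$$
Let $\mathcal Q_m(W)$ be the set of quotients of $W$ with $m$ parts, and let $d^{\rm Haus}_\square$ be the Hausdorff distance induced by $d_\square$.

### Statement

**Theorem 1 (Zucal [12]).** Consider the following conditions on a sequence $(W_n)$ of probability graphons.

1. $W_n$ converges in $\delta_{LP}$ to a probability graphon.
2. $W_n$ converges in $\delta_{\mathcal F}$ to a probability graphon.
3. $\mathcal C(W_n,U)$ converges for every $C_b$-kernel $U$.
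4. $\mathcal C(W_n,G)$ converges for every $C_b$-graph $G$.
5. $\mathcal C(W_n,U)$ converges for every $\mathcal F$-valued kernel $U$.
6. $\mathcal C(W_n,G)$ converges for every $\mathcal F$-graph $G$.
7. $\mathcal Q_m(W_n)$ is Cauchy in $d_\square^{\rm Haus}$ for every $m$.
8. $\mathcal C_{\mathcal F}(W_n,Q)$ converges for every probability graphon $Q$.

**(a)** If $(W_n)$ is tight, the eight conditions are equivalent.

**(b)** Let $(W_n)$ be arbitrary and let $W$ be a probability graphon. In each condition, require convergence to the corresponding object for $W$. Then the eight resulting conditions are equivalent, and each implies that $(W_n)$ is tight.

Parts (a) and (b) give Theorems 4.26 and 4.29 of [12]. The equivalence of (1), (4) and (7) in (b) is Theorem 1.1 there.

Condition (1) does not involve $\mathcal F$, so the choice of $\mathcal F$ is immaterial. Test graphs with loops or arbitrary vertex weights are step kernels, so they are covered by (3).

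### Previous proofs

For real-valued graphons, the theorem is due to Borgs, Chayes, Lovász, Sós and Vesztergombi [5], who also gave a quantitative form. Lovász [9, Chapter 12] gives a proof by compactness. Related results and approaches appear in [3, 4, 6].

For probability graphons, the only proof I know is that of [12], which follows the compactness scheme. It imports four results of Abraham, Delmas and Weibel [1]:

- the relative compactness of tight families in cut distance;
- the almost sure convergence of sampled graphs;
- the equivalence of the topologies of $\delta_{LP}$ and $\delta_{\mathcal F}$;
- the characterization of weak isomorphism, with attainment of the cut distance.

It also needs continuity lemmas for $\mathcal C$ in each variable with respect to cut distances, and a case analysis for part (b).

### What is new

The proof below uses none of those results. It is the cycle
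$$1\Rightarrow7\Rightarrow4\Rightarrow3\Rightarrow5\Rightarrow6\Rightarrow8\Rightarrow2\Rightarrow1,$$
in which only two steps need an idea.

- **$8\Rightarrow2$.** The overlay values of $W$ bound its cut distance to a given step kernel (Lemma 3). One well-chosen step kernel is then close to all late terms of the sequence. No iteration is needed, and no partitions of different graphons are compared.
- **$6\Rightarrow8$.** Up to a constant, $\mathcal C_{\mathcal F}(\cdot,Q)$ is a limit of averages of the functions $\mathcal C(\cdot,G)$, *uniformly over all probability graphons* (Lemma 6).

There are also two strengthenings. First, [12] includes tightness as a hypothesis in condition (8) of part (b), whereas here it is a conclusion. Second, Remark 4.27 of [12] leaves open an effective version of the theorem. We obtain one for $\delta_{\mathcal F}$.

**Theorem 2.** Let $\eta_m(V,W)$ be the maximum of $|\mathcal C(V,G)-\mathcal C(W,G)|$ over the finitely many $\mathcal F$-graphs on $[m]$ with nonzero entries among $f_0,\dots,f_m$. There is an absolute constant $C$ such that, for all probability graphons $V,W$ and all $m\ge2$,
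$$\delta_{\mathcal F}(V,W)\le2\sqrt{\eta_m(V,W)}+\frac{C}{\sqrt{\ln m}}.$$

**Credit for ideas.** The computation in Lemma 3 is a single step of the Frieze–Kannan argument [8], in the Hilbert space form of [10]. Weak regularity arguments were applied to real-valued right convergence in [3, 5]. Choosing an extremal object in the limit is in the spirit of [7]. Compactness of step kernels up to relabeling is used in [11]. The inner product of Section 2, and the idea of decorating a test graph at random, appear in [12].

### Standard facts

Besides elementary analysis and the metrization facts above, we use three textbook results [2, Chapters 8–10].

- **Prokhorov's theorem.** A family of subprobability measures on a Polish space is relatively weakly compact if and only if it is tight.
- **Disintegration.** A probability measure on $[0,1]^2\times Z$ with Lebesgue marginal on $[0,1]^2$ has the form $W(x,y;dz)\,dx\,dy$ for a probability graphon $W$.
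- **Isomorphism.** If two finite partitions of $[0,1]$ have corresponding parts of equal measure, some relabeling carries one to the other up to null sets. This justifies (1.2).

## 2. Overlay values control the cut distance

Let $H$ be the Hilbert space of real sequences $(a_k)_{k\ge1}$ with $\|a\|^2=\sum_{k\ge1}2^{-k}a_k^2<\infty$. For a probability measure $\mu$ on $Z$, put $\widehat\mu=(\mu(f_k))_{k\ge1}$. Let $K\subset H$ be the closure of the set of all $\widehat\mu$. It is a closed convex subset of the compact cube $[0,1]^{\mathbb N}$. In particular, it lies in the unit ball and has diameter at most $1$.

We work in $L^2([0,1]^2;H)$, where relabelings act as linear isometries. A probability graphon $W$ gives a $K$-valued element $\widehat W=(W[f_k])_{k\ge1}$ of this space.

Let $R$ be the set of kernels $\sigma\mathbf 1_{S\times T}$ with $\sigma\in\{-1,1\}^{\mathbb N}$. Each has norm at most $1$. Writing $v^{(k)}$ for the coordinates of $v$, define
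$$\|v\|_\square=\sup_{r\in R}\langle v,r\rangle=\sup_{S,T}\sum_{k\ge1}2^{-k}\Big|\int_{S\times T}v^{(k)}\Big|,\qquad\delta(v,u)=\inf_\varphi\|v^\varphi-u\|_\square.$$
The seminorm $\|\cdot\|_\square$ is invariant under relabeling, so $\delta$ is a pseudometric. Define also
$$h_W(u)=\sup_\varphi\langle\widehat W^\varphi,u\rangle,$$
$$g_W(u)=2h_W(u)-\|u\|^2=\sup_\varphi\big(\|\widehat W\|^2-\|\widehat W^\varphi-u\|^2\big).$$
The function $h_W$ is $1$-Lipschitz and invariant under relabeling, and $g_W\le1$. Since $W[f_0]=1$ for every $W$,
$$\delta_{\mathcal F}(V,W)=\delta(\widehat V,\widehat W),\qquad\mathcal C_{\mathcal F}(W,Q)=1+h_W(\widehat Q).\tag{2.1}$$

Let $D_q$ be the set of $K$-valued kernels with at most $q$ steps. These are the kernels that are constant on each $S_i\times S_j$ for some partition $(S_1,\dots,S_q)$. Put $D=\bigcup_qD_q$.

The set $D_q$ is *compact up to relabeling*. Indeed, each of its elements can be relabeled so that its steps are consecutive intervals. Such kernels depend continuously in $L^2$ on the $q$ lengths and the $q^2$ values, and these parameters range over a compact set.

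**Lemma 3.** For every probability graphon $W$ and every $u\in D_q$,
$$\delta(\widehat W,u)^2\le\sup_{D_{4q}}g_W-g_W(u).$$

*Proof.* Fix a relabeling $\varphi$ and $r\in R$. Put $w=\widehat W^\varphi$ and $t=\langle w-u,r\rangle$. The kernel $u+tr$ has at most $4q$ steps. Replace each of its values by the nearest point of $K$, obtaining $u'\in D_{4q}$. Since $K$ is convex and $w$ is $K$-valued,
$$\|w-u'\|^2\le\|w-u-tr\|^2\le\|w-u\|^2-t^2.$$
Therefore
$$t^2+\big(\|w\|^2-\|w-u\|^2\big)\le\|w\|^2-\|w-u'\|^2\le\sup_{D_{4q}}g_W.$$
The supremum of $t^2$ over $r$ is $\|w-u\|_\square^2$, which is at least $\delta(\widehat W,u)^2$. Now take the supremum over $\varphi$. ∎

**Proposition 4.** Every sequence satisfying (8), tight or not, is Cauchy in $\delta_{\mathcal F}$.

*Proof.* By (2.1), the $1$-Lipschitz functions $h_{W_n}$ converge at every step kernel whose values have the form $\widehat\mu$. These kernels are dense in $D_q$, so $h_{W_n}$ converges on all of $D_q$, uniformly on compact subsets. By invariance and compactness up to relabeling, the convergence is uniform on $D_q$. Hence $g_{W_n}$ converges to a function $g\le1$ on $D$, uniformly on each $D_q$.

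Given $\varepsilon>0$, choose $q$ and $u\in D_q$ with $g(u)>\sup_Dg-\varepsilon^2$. By Lemma 3,
$$\limsup_n\delta(\widehat W_n,u)^2\le\sup_{D_{4q}}g-g(u)<\varepsilon^2.$$
So $\delta_{\mathcal F}(W_n,W_{n'})<2\varepsilon$ for all large $n,n'$. ∎

The identity
$$\mathcal C_{\mathcal F}(W,Q)=\mathcal C\Big(W,\sum_{k\ge0}2^{-k}Q[f_k]f_k\Big)$$
shows at once that (3) implies (8). A reader who wants only Theorem 1.1 of [12] can therefore skip the next section, which serves to include conditions (5) and (6).

## 3. Rounding a test to an $\mathcal F$-graph

We round a test kernel at random. A graphon may correlate with one outcome of the rounding error, but the next lemma shows that it cannot do so on average. For $m\ge2$, put
$$\theta_m=\Big(\frac{4\ln m}{m}\Big)^{1/4},\qquad\varepsilon_m=\frac1m+\sum_{k\ge1}\min(\theta_m,2^{-k}).$$
Both tend to $0$ as $m\to\infty$.

**Lemma 5.** Let $X$ be a random $m\times m$ array that takes finitely many values and has independent, centered entries in $[-1,1]$. For every measurable $a:[0,1]^2\to[0,1]$,
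$$\mathbb E\sup_\varphi\int aX^\varphi\le\theta_m.$$

*Proof.* For each value of $X$, choose any relabeling $\varphi$, and put $Y=X^\varphi$. It suffices to show that $\mathbb E\int aY\le\theta_m$. Let $(X',Y')$ be an independent copy of $(X,Y)$. By Cauchy–Schwarz,
$$\Big(\mathbb E\int aY\Big)^2\le\int(\mathbb EY)^2=\mathbb E\int YY'.$$

For each outcome, $\int YY'=\int X\,(X')^\psi$ for some relabeling $\psi$. This integral is the average of $m^{-2}\sum_{i,j}X_{ij}X'(\psi x_i,\psi y_j)$ over all choices of points $x_i,y_i\in I_i$. It is therefore at most the largest of the $m^{2m}$ sums
$$L_{\pi,\tau}=m^{-2}\sum_{i,j}X_{ij}X'_{\pi(i)\tau(j)},\qquad\pi,\tau:[m]\to[m].$$

A centered variable $\xi\in[-1,1]$ satisfies $\mathbb Ee^{s\xi}\le\cosh s\le e^{s^2/2}$. Conditioning on $X'$ thus gives $\mathbb Ee^{sL_{\pi,\tau}}\le e^{s^2/(2m^2)}$. By Jensen's inequality, for $s>0$,
$$\mathbb E\max_{\pi,\tau}L_{\pi,\tau}\le\frac1s\ln\sum_{\pi,\tau}\mathbb Ee^{sL_{\pi,\tau}}\le\frac{2m\ln m}{s}+\frac{s}{2m^2}.$$
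For $s=2m\sqrt{m\ln m}$, the right side equals $\theta_m^2$. ∎

**Lemma 6.** Let $u$ be $K$-valued and constant on the cells of the $m$-grid. There are a random $\mathcal F$-graph $G$ on $[m]$ and a constant $c$ such that, for every probability graphon $W$,
$$|\mathbb E\,\mathcal C(W,G)-c-h_W(u)|\le\varepsilon_m.$$

*Proof.* Put $p_k=2^{-k}u^{(k)}$ for $k\ge1$, and put $p_0=1-\sum_{k\ge1}p_k\ge0$. Label the cells independently, using label $k$ with probability equal to the value of $p_k$ on that cell. Let $\xi_k$ be the indicator of the cells labeled $k$, so that $\mathbb E\xi_k=p_k$.

Put $U=\sum_{k\ge0}\xi_kf_k$, and obtain $G$ from $U$ by setting the diagonal cells to $0$. If some $f_k$ is identically zero, then $p_k=0$ and label $k$ is never used. So $G$ is a complete $\mathcal F$-graph. By (1.1), $|\mathcal C(W,G)-\mathcal C(W,U)|\le1/m$.

We have
$$\mathcal C(W,U)=\int\xi_0+\sup_\varphi\sum_{k\ge1}\int W[f_k]\,\xi_k^\varphi,\qquad h_W(u)=\sup_\varphi\sum_{k\ge1}\int W[f_k]\,p_k^\varphi.$$
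Put $c=\int p_0$. The inequality $\sup\mathbb E\le\mathbb E\sup$ and the subadditivity of suprema give
$$0\le\mathbb E\,\mathcal C(W,U)-c-h_W(u)\le\sum_{k\ge1}\mathbb E\sup_\varphi\int W[f_k]\,(\xi_k-p_k)^\varphi.$$
The $k$th term is at most $\theta_m$ by Lemma 5. It is also at most $\mathbb E\int\xi_k\le2^{-k}$. ∎

## 4. Proof of Theorem 1

We have $W^\varphi(S\times T)\le M_W$ as measures. So, as $W$ ranges over a tight family, Prokhorov's theorem places all the measures $W^\varphi(S\times T)$ in one weakly compact set. Continuous maps on a compact metric space are uniformly continuous, which gives:

**(U)** On this set, $d_{LP}$ and $d_{\mathcal F}$ are uniformly equivalent, and $\mu\mapsto\mu(f)$ is uniformly continuous for each $f\in C_b$.

### Part (a)

**$1\Rightarrow7$.** Relabeling does not change $\mathcal Q_m(W)$. Using the same partition for $V$ and $W^\varphi$ therefore gives
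$$d^{\rm Haus}_\square(\mathcal Q_m(V),\mathcal Q_m(W))\le\delta_{LP}(V,W).$$

**$7\Rightarrow4$.** Fix $G=(\beta_{ij})$ on $[m]$ and put $b=\max\|\beta_{ij}\|_\infty$. By (U), the maps $\mu\mapsto\mu(\beta_{ij})$ have a common modulus of continuity $\omega$ with respect to $d_{LP}$.

Suppose that $d^{\rm Haus}_\square(\mathcal Q_m(W_n),\mathcal Q_m(W_{n'}))<\eta$. For every partition $P$ into $m$ equal parts, there is then a partition $P'$ with $d_\square(W_n/P,W_{n'}/P')<\eta$. The sums in (1.2) for $(W_n,P)$ and $(W_{n'},P')$ differ by at most $m^2\omega(\eta)$. Reassigning a set of measure less than $\eta/2$ makes the parts of $P'$ equal, and changes its sum by at most $2b\eta$. Taking suprema and using symmetry,
$$|\mathcal C(W_n,G)-\mathcal C(W_{n'},G)|\le m^2\omega(\eta)+2b\eta.$$
So $\mathcal C(W_n,G)$ is Cauchy.

**$4\Rightarrow3$.** By (1.1), it suffices to approximate $U$ by $C_b$-graphs in the norm $\int\|\cdot\|_\infty$. Approximate $U$ by a simple function, and then approximate its level sets by unions of grid cells. Refine the grid, set the diagonal cells to $0$, and replace any other zero entry by a small nonzero constant.

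**$3\Rightarrow5$.** This is a special case.

**$5\Rightarrow6$.** Replacing the zero entries of an $\mathcal F$-graph by $f_0=1$ gives an $\mathcal F$-valued kernel. This changes the overlay value by a constant that does not depend on the probability graphon.

**$6\Rightarrow8$.** Let $Q_m$ be obtained by averaging $Q$ over each cell of the $m$-grid. Then $\|\widehat Q_m-\widehat Q\|\to0$. Apply Lemma 6 to $u=\widehat Q_m$. By (6) and bounded convergence, the sequence $\mathbb E\,\mathcal C(W_n,G)-c$ converges as $n\to\infty$. For every $n$, it is within $\varepsilon_m+\|\widehat Q_m-\widehat Q\|$ of $h_{W_n}(\widehat Q)$. Letting $m\to\infty$ shows that $h_{W_n}(\widehat Q)$ is Cauchy. Now use (2.1).

**$8\Rightarrow2$.** By Proposition 4, the sequence is Cauchy, so it suffices to find a limit of a subsequence. Choose a subsequence $(V_i)$, and relabel its terms one after another, so that $\|\widehat V_{i+1}-\widehat V_i\|_\square<2^{-i}$.

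The probability measures $V_i(x,y;dz)\,dx\,dy$ on $[0,1]^2\times Z$ are tight, so a further subsequence converges weakly. The limit has Lebesgue marginal, so it equals $W(x,y;dz)\,dx\,dy$ for a probability graphon $W$. Along this further subsequence,
$$\int a\,V_i[f_k]\to\int a\,W[f_k]$$
for every $k$ and every continuous $a$. The kernels are bounded by $1$, so the same holds for every $a\in L^1$. Taking $a=\mathbf 1_{S\times T}$ and applying Fatou's lemma to the sum over $k$, we get
$$\|\widehat W-\widehat V_j\|_\square\le\sup_{i>j}\|\widehat V_i-\widehat V_j\|_\square\le2^{1-j}.$$

**$2\Rightarrow1$.** Apply (U) to the tight family consisting of the $W_n$ and their limit.

### Part (b)

Each condition with prescribed limit $W$ is equivalent to the original condition for the interlaced sequence
$$W_1,\,W,\,W_2,\,W,\,\dots$$
By (a), it suffices to show that each condition makes this sequence tight.

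Conditions (1), (2), and (7) with $m=1$ each give $M_{W_n}\to M_W$ weakly, and hence tightness. The implications $4\Rightarrow3\Rightarrow5\Rightarrow6\Rightarrow8$ and Proposition 4 did not use tightness. So each of the other five conditions makes the interlaced sequence Cauchy in $\delta_{\mathcal F}$. This means that $\delta_{\mathcal F}(W_n,W)\to0$, which is (2). ∎

## 5. Two by-products

This section is not needed for Theorem 1.

**Compactness.** There are countably many $\mathcal F$-graphs, and their overlay values lie in $[0,1]$. A diagonal argument and the implication $6\Rightarrow1$ show that every tight sequence has a subsequence converging in cut distance. Thus the compactness theorem of [1] for probability graphons, the main input of [12], is a corollary of our proof.

**Proof of Theorem 2.** Since $\delta_{\mathcal F}\le1$, we may assume that $m\ge16$. Put
$$j=\lfloor\log_{16}m\rfloor,\qquad q=4^j\le\sqrt m,\qquad\Delta=\sup_{D_q}|h_V-h_W|.$$

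The numbers $a_i=\max_{D_{4^i}}g_W$ are nondecreasing and lie in $[\|\widehat W\|^2-1,\|\widehat W\|^2]$. So $a_{i+1}-a_i\le1/j$ for some $0\le i<j$. Let $u\in D_{4^i}$ attain $a_i$. Since $|g_V-g_W|\le2\Delta$ on $D_q$, Lemma 3 gives
$$\delta(\widehat W,u)^2\le\frac1j,\qquad\delta(\widehat V,u)^2\le\frac1j+4\Delta.$$
Hence
$$\delta_{\mathcal F}(V,W)\le\frac2{\sqrt j}+2\sqrt\Delta.\tag{5.1}$$

To bound $\Delta$, take any kernel in $D_q$ and relabel it so that its steps are intervals. Outside a set of measure $2q/m$, it agrees with a $K$-valued kernel on the $m$-grid. Passing to that kernel changes each of $h_V$ and $h_W$ by at most $2q/m$. Now apply Lemma 6. In its construction, the probability that some label exceeds $m$ is at most $m^22^{-m}$. Therefore
$$\Delta\le\eta_m(V,W)+\frac{4q}m+2\varepsilon_m+m^22^{-m}.$$
Finally, $\min(\theta_m,2^{-k})\le\theta_m^{1/2}2^{-k/2}$ gives $\varepsilon_m=O(m^{-1/9})$. So $\Delta\le\eta_m(V,W)+O(m^{-1/9})$ with an absolute constant, and (5.1) completes the proof. ∎
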